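\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\HH}{\mathcal H}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title[Gauge uniqueness for planar elliptic systems]
{A short proof of gauge uniqueness for planar elliptic systems with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imanuvilov and Yamamoto proved that the Dirichlet-to-Neumann map on an arbitrary
boundary arc determines a planar elliptic system with Laplacian principal part up
to a gauge. We derive this theorem from one elementary Carleman estimate, without
complex geometric optics solutions or stationary phase. The proof needs only
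Lipschitz first order coefficients and a bounded potential.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a bounded connected open set with $C^\infty$
boundary, and $\Gt$ is a nonempty relatively open part of $\partial\Omega$.
Given complex $N\times N$ matrix functions $A,B,Q$, we study the Dirichlet problem
\begin{equation}\label{bvp}
Lu=\Delta u+2A\partial_zu+2B\partial_{\bar z}u+Qu=0\quad\text{in }\Omega,
\qquad u|_{\partial\Omega}=f,
\end{equation}
where $f\in C_0^\infty(\Gt;\C^N)$ is extended by zero to $\partial\Omega$. When
this problem is uniquely solvable, its partial Dirichlet-to-Neumann map is
$$
\Lambda_{A,B,Q}f=\partial_\nu u|_{\Gt},
$$
with $\nu$ the outward unit normal. Recovering the coefficients from this map is a
matrix version of Calder\'on's problem \cite{C}.

With data on the whole boundary, systems were treated by Eskin \cite{E} in higher
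dimensions and by Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU} on surfaces.
For partial data in two dimensions, the scalar case is due to Imanuvilov, Uhlmann
and Yamamoto \cite{IUY1,IUY2}; see also Tzou \cite{T}. Gauge uniqueness for
\eqref{bvp} was established by Imanuvilov and Yamamoto \cite{IY2}, following
\cite{IY1}. These two-dimensional works develop Bukhgeim's method \cite{B}. The
proof in \cite{IY2}, the only one we know for systems with partial data, requires
boundary value problems for matrix Cauchy--Riemann operators, multi-term complex
geometric optics solutions, stationary phase expansions, and unique continuation
for an integro-differential system. Our purpose is to give a proof that uses none
of these, and no separate boundary determination.

\begin{theorem}\label{main}
For $j=1,2$ let $L_j$ be the operator in \eqref{bvp} with coefficients
$A_j,B_j\in W^{1,\infty}(\Omega)$ and $Q_j\in L^\infty(\Omega)$. Assume that zero
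is not a Dirichlet eigenvalue of $L_j$ or of its adjoint, and that
$\Lambda_{A_1,B_1,Q_1}=\Lambda_{A_2,B_2,Q_2}$. Then
\begin{equation}\label{c1}
A_1=A_2,\qquad B_1=B_2\quad\text{on }\Gt,
\end{equation}
and there is a matrix $\Q\in W^{2,\infty}(\Omega)$, invertible at every point of
$\overline\Omega$, such that
\begin{equation}\label{c2}
\Q|_{\Gt}=I,\qquad\partial_\nu\Q|_{\Gt}=0,
\end{equation}
and, in $\Omega$,
\begin{equation}\label{c3}
\begin{gathered}
A_2=2\Q^{-1}\partial_{\bar z}\Q+\Q^{-1}A_1\Q,\qquad
B_2=2\Q^{-1}\partial_z\Q+\Q^{-1}B_1\Q,\\
Q_2=\Q^{-1}\big(Q_1\Q+\Delta\Q+2A_1\partial_z\Q+2B_1\partial_{\bar z}\Q\big).
\end{gathered}
\end{equation}
If $A_j,B_j\in C^{m+\alpha}(\overline\Omega)$ with $m\ge1$ and $0<\alpha<1$, then
$\Q\in C^{m+1+\alpha}(\overline\Omega)$.
\end{theorem}

The case $m=5$ contains the main theorem of \cite{IY2}. The domain need not be
simply connected.

The paper has the following plan. In Section 2 we fix a point $y\in\Omega$,
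introduce a space of harmonic weights $\varphi$ vanishing at $y$, and prove a
Carleman estimate that is uniform in $\varphi$. In Section 3 we subtract from the
Green function of $L_2$ with pole $y$ a fundamental solution of size
$e^{-\varphi}$. The difference solves the homogeneous equation, so the hypothesis
provides a solution $u_\varphi$ of $L_1u=0$ with the same Cauchy data on $\Gt$. In
Section 4 we show that $u_{k\varphi}$ converges on $\{\varphi>0\}$ as
$k\to\infty$, and that the limits fit together to form a Green function of $L_1$.
In Section 5 we check that the coefficient of its pole is the gauge $\Q(y)$.

Several ingredients have earlier sources. The weights are modeled on the real
parts of the phases in \cite{IUY1}. The Carleman estimate is the weighted
$\partial_{\bar z}$ inequality \cite{H} applied twice, with the weight convexified
to absorb first order terms, as in \cite{DKSU}. The fundamental solutions are of
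Faddeev's type \cite{F}; see \cite{NS} for partial data. Comparing operators
through their Green functions, or through point values of solutions, goes back to
\cite{LU,LLS}. The closest precedent for our strategy is the continuation of a
mixed Green kernel, which solves one equation in each variable, in
\cite{O,CJLT}. There the kernel is continued locally and estimated on shrinking
spheres. Here the continuation is global and comes from a telescoping series.
Propositions \ref{weights} and \ref{jets} are duality arguments of Runge type
\cite{M}.

\medskip
{\bf Notations.} We put $\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$,
$\partial_{\bar z}=\frac12(\partial_{x_1}+i\partial_{x_2})$, and
$a\cdot b=\sum a_ib_i$, without conjugation. The formal transpose
$$
L^tv=\Delta v-2\partial_z(A^Tv)-2\partial_{\bar z}(B^Tv)+Q^Tv
$$
is the complex conjugate of the adjoint. It again has Lipschitz first order
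coefficients and a bounded potential. For $u\in L^1_{loc}$, the distribution $Lu$
is $w\mapsto\int u\cdot L^tw\,dx$. Functions are $\C^N$-valued unless the context
says otherwise. In Sections 2--4 the point $y\in\Omega$ is fixed and $r=|x-y|$.
Constants $C$ may depend on $y$, on the domains and on the coefficients. They do
not depend on the weights unless this is indicated, and they never depend on the
integer $k\ge1$.

\section{\bf Construction of the weights and the Carleman estimate.}

Push a short subarc of $\Gt$ slightly outward. This gives a smooth bounded domain
$\Pi\supset\Omega$ such that the closure of $\partial\Omega\setminus\partial\Pi$
lies in $\Gt$. Choose a nonempty open arc $\gamma\subset\partial\Pi$ with
$\overline\gamma\cap\overline\Omega=\emptyset$. Extend $A_j,B_j$ to $\Pi$ as
Lipschitz functions and $Q_j$ by zero. No eigenvalue condition is needed on $\Pi$.
Set
\begin{align*}
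X(\Omega)&=\{w\in H^2(\Omega)\cap H^1_0(\Omega);\ \partial_\nu w|_{\Gt}=0\},\\
X(\Pi)&=\{w\in H^2(\Pi)\cap H^1_0(\Pi);\ \partial_\nu w|_{\gamma}=0\}.
\end{align*}
Extension by zero embeds $X(\Omega)$ in $X(\Pi)$.

On a smooth bounded domain and for $1<p<\infty$, the Laplacian is an isomorphism
$W^{2,p}\cap W^{1,p}_0\to L^p$ and $W^{1,p}_0\to W^{-1,p}$; see \cite{GT,S}. We
record three standard consequences.

\smallskip
(E1) By the Fredholm alternative, $L_j$ and $L_j^t$ are isomorphisms from
$W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ onto $L^p(\Omega)$. In particular, by
density, the two Dirichlet-to-Neumann maps agree on all
$f\in H^{3/2}(\partial\Omega)$ with compact support in $\Gt$. For
$f\in C_0^\infty(\Gt)$ we define
$v_j^f\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$ by
$$
L_j^tv_j^f=0\quad\text{in }\Omega,\qquad v_j^f|_{\partial\Omega}=f .
$$

(E2) Let $U$ be $\Omega$ or $\Pi$, let $O$ be relatively open in $\overline U$,
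and let $u\in L^p(U)$. Suppose that $\int_Uu\cdot L_j^tw\,dx=0$ for all
$w\in C^\infty(\overline U)$ that vanish on $\partial U$ and have support in $O$.
Then $u\in H^2_{loc}(O)$, $L_ju=0$ in $O\cap U$, and $u=0$ on $O\cap\partial U$.
Indeed, for each cutoff $\chi$ supported in $O$ we have
$|\int\chi u\cdot\Delta w\,dx|\le C\|w\|_{W^{1,p'}}$ for all smooth $w$ vanishing
on $\partial U$. Hence $\chi u\in W^{1,p}_0$. The equation then gives
$\chi u\in W^{2,p}\subset H^1$, and finally $\chi u\in H^2$.

\smallskip
(E3) Let $\mu$ be a distribution of order at most one supported at $y$. There is
$W\in L^{4/3}(\Omega)\cap H^2_{loc}(\overline\Omega\setminus\{y\})$ with
$L_jW=\mu$ and $W|_{\partial\Omega}=0$. If $\mu$ has order zero, we may take
$W\in L^2(\Omega)$. To see this, represent the functional
$g\mapsto\langle\mu,(L_j^t)^{-1}g\rangle$, which is bounded on $L^4$ (respectively
$L^2$), and use (E2). For any $W$ with these properties, Green's formula gives
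\begin{equation}\label{green}
\langle\mu,v_j^f\rangle=\int_{\Gt}\partial_\nu W\cdot f\,d\sigma
\qquad\forall f\in C_0^\infty(\Gt).
\end{equation}

Our weights form the real vector space
$$
\HH=\{\varphi\in C^\infty(\overline\Pi;\R);\ \Delta\varphi=0,\
\partial_\nu\varphi|_{\partial\Pi\setminus\gamma}=0,\ \varphi(y)=0\}.
$$
They may have critical points of any kind. We write
$\br\varphi=1+\|\varphi\|_{C^2(\overline\Pi)}$.

\begin{proposition}\label{weights}
For every $x_0\in\overline\Omega\setminus\{y\}$ there is $\varphi\in\HH$ with
$\varphi(x_0)>0$. Moreover $\{\nabla\varphi(y);\ \varphi\in\HH\}=\R^2$.
\end{proposition}

\begin{proof}
Let $\mathcal N(x,\xi)$ be the Neumann function of $\Pi$, so that
$-\Delta_x\mathcal N=\delta_\xi-|\Pi|^{-1}$ and $\partial_{\nu_x}\mathcal N=0$.
Each $g\in C_0^\infty(\gamma;\R)$ of mean zero is the normal derivative of some
$\varphi\in\HH$, and
$$
\varphi(\xi)=\int_\gamma\big(\mathcal N(x,\xi)-\mathcal N(x,y)\big)g(x)\,d\sigma(x),
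\qquad\xi\in\overline\Omega .
$$
If the first assertion fails, then all $\varphi\in\HH$ vanish at $x_0$, so
$F=\mathcal N(\cdot,x_0)-\mathcal N(\cdot,y)$ is constant on $\gamma$. If the
second fails, then $F=e\cdot\nabla_\xi\mathcal N(\cdot,\xi)|_{\xi=y}$ is constant
on $\gamma$ for some $e\in\R^2\setminus\{0\}$. In either case $F$ is harmonic in
$\Pi$ outside at most two points, and $\partial_\nu F=0$ on $\gamma$. By
uniqueness in the Cauchy problem for harmonic functions, $F$ is constant. This is
impossible, because $F$ is unbounded near $y$.
\end{proof}

The next estimate is the main tool. The factor $r^{-3/4}$ will control the
singularity at $y$ in Section 4.

\begin{proposition}\label{carleman}
Let $P$ be one of the operators $L_j,L_j^t$. For all $\varphi\in\HH$ and
$w\in X(\Pi)$,
\begin{equation}\label{car}
\big\|r^{-3/4}e^\varphi(|w|+|\nabla w|)\big\|_{L^2(\Pi)}
\le C\|e^\varphi Pw\|_{L^2(\Pi)} .
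\end{equation}
\end{proposition}

\begin{proof}
Let $\phi$ be real and $F$ complex, both scalar and smooth on $\overline\Pi$, and
put $Y=e^\phi F$. Expanding the squares, we find
$$
4e^{2\phi}|\partial_{\bar z}F|^2-4|\partial_zY+Y\partial_z\phi|^2
=4\big(|\partial_{\bar z}Y|^2-|\partial_zY|^2\big)-2\nabla\phi\cdot\nabla|Y|^2 .
$$
The Jacobian $|\partial_zY|^2-|\partial_{\bar z}Y|^2$ has integral
$\frac12\int_{\partial\Pi}\operatorname{Im}(\overline Y\partial_\tau Y)\,d\sigma$,
where $\tau=(-\nu_2,\nu_1)$. Therefore
$$
4\int_\Pi e^{2\phi}|\partial_{\bar z}F|^2dx\ge
2\int_\Pi e^{2\phi}\Delta\phi\,|F|^2dx
-2\int_{\partial\Pi}e^{2\phi}\big(\partial_\nu\phi\,|F|^2
+\operatorname{Im}(\overline F\partial_\tau F)\big)d\sigma .
$$
For a smooth real function $w$ vanishing on $\partial\Pi$, take first $F=w$ and
then $F=2\partial_zw$. In the second case $F=(\nu_1-i\nu_2)\partial_\nu w$ on
$\partial\Pi$, so
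$\operatorname{Im}(\overline F\partial_\tau F)=-\kappa|\partial_\nu w|^2$, where
$\kappa$ is the signed curvature. We obtain
\begin{align}
\int_\Pi e^{2\phi}|\nabla w|^2dx&\ge2\int_\Pi e^{2\phi}\Delta\phi\,|w|^2dx,
\label{h1}\\
\int_\Pi e^{2\phi}|\Delta w|^2dx&\ge2\int_\Pi e^{2\phi}\Delta\phi\,|\nabla w|^2dx
+2\int_{\partial\Pi}e^{2\phi}(\kappa-\partial_\nu\phi)|\partial_\nu w|^2d\sigma .
\label{h2}
\end{align}
By density, and by summing over the real and imaginary parts of the components,
both inequalities hold for all $w\in H^2(\Pi)\cap H_0^1(\Pi)$.

For $0<\epsilon\le1$ set $\rho_\epsilon=4(r^2+\epsilon^2)^{1/4}+\rho$. Here
$\rho\in C^\infty(\overline\Pi;\R)$ is harmonic, and $\partial_\nu\rho$ is so
negative on $\partial\Pi\setminus\gamma$ that $\partial_\nu\rho_\epsilon\le-1$
there for all $\epsilon$. Such a $\rho$ exists, since the Neumann data can be given
mean zero by adjusting them on $\gamma$. Direct differentiation shows that
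$$
\Delta\rho_\epsilon\ge m_\epsilon:=(r^2+\epsilon^2)^{-3/4}\ge c_0>0,
$$
with $c_0$ independent of $\epsilon$.

Take $\phi=\varphi+s\rho_\epsilon$ with $s\ge\max|\kappa|+1/c_0$, and let
$w\in X(\Pi)$. The boundary integrand in \eqref{h2} vanishes on $\gamma$ and is
nonnegative elsewhere. By \eqref{h1},
$\int m_\epsilon e^{2\phi}|w|^2dx\le\int m_\epsilon e^{2\phi}|\nabla w|^2dx$.
Hence \eqref{h2} yields
\begin{align*}
s\int_\Pi m_\epsilon e^{2\phi}(|w|^2+|\nabla w|^2)dx
&\le\int_\Pi e^{2\phi}|\Delta w|^2dx\\
&\le2\int_\Pi e^{2\phi}|Pw|^2dx+C_1\int_\Pi e^{2\phi}(|w|^2+|\nabla w|^2)dx,
\end{align*}
where $C_1$ depends only on the coefficients. Fix $s$ so that also $sc_0\ge2C_1$,
and absorb the last term. The factor $e^{2s\rho_\epsilon}$ is bounded above and
below independently of $\epsilon$ and $\varphi$, so it can be removed. Letting
$\epsilon\to0$ proves \eqref{car}.
\end{proof}

If $\varphi\in\HH$ and $\nabla\varphi(y)\ne0$, let $S_\varphi$ be the open
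circular sector with vertex $y$, axis $\nabla\varphi(y)$ and opening $2\pi/3$. We
take its radius so small that $S_\varphi\subset\Omega$ and $\varphi\ge cr$ in
$S_\varphi$ for some $c>0$.

\begin{proposition}\label{conseq}
For $P,\varphi,w$ as in Proposition \ref{carleman},
\begin{equation}\label{crude}
|w(y)|+\sum_{|\beta|\le2}\|e^\varphi\partial_x^\beta w\|_{L^2(\Pi)}
\le C\br\varphi^2\|e^\varphi Pw\|_{L^2(\Pi)} .
\end{equation}
If $\nabla\varphi(y)\ne0$, then for all $k\ge1$
\begin{equation}\label{sharp}
k^{3/4}|w(y)|+k^{7/4}\|w\|_{L^2(S_\varphi)}
\le C_\varphi\|e^{k\varphi}Pw\|_{L^2(\Pi)} .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{car}, $\|\Delta(e^\varphi w)\|_{L^2}\le C\br\varphi^2\|e^\varphi Pw\|_{L^2}$.
Since $e^\varphi w$ vanishes on $\partial\Pi$, the same bound holds for
$\|e^\varphi w\|_{H^2}$. The embedding $H^2\subset C^0$, Leibniz' rule and
\eqref{car} now give \eqref{crude}.

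Put $g=|w|+|\nabla w|$. Integration along the rays of the sector, and the
embedding $W^{1,1}(S_\varphi)\subset L^2(S_\varphi)$, give respectively
$$
|w(y)|\le C_\varphi\int_{S_\varphi}r^{-1}g\,dx,\qquad
\|w\|_{L^2(S_\varphi)}\le C_\varphi\int_{S_\varphi}g\,dx .
$$
For $\ell=0,1$, the Cauchy--Schwarz inequality and \eqref{car} imply
\begin{align*}
\int_{S_\varphi}r^{-\ell}g\,dx
&\le\|r^{3/4-\ell}e^{-ckr}\|_{L^2(\R^2)}\,\|r^{-3/4}e^{k\varphi}g\|_{L^2(\Pi)}\\
&\le C_\varphi k^{\ell-7/4}\|e^{k\varphi}Pw\|_{L^2(\Pi)} .
\end{align*}
This proves \eqref{sharp}.
\end{proof}

\section{\bf Step 1: Construction of the solutions $u_\varphi$.}

Fix a unit vector $a\in\C^N$. By (E3) there is a Green function
$G\in L^2(\Omega)\cap H^2_{loc}(\overline\Omega\setminus\{y\})$ with
$$
L_2G=a\delta_y,\qquad G|_{\partial\Omega}=0 .
$$

For $\varphi\in\HH$, let $M(\varphi)$ be the smallest constant such that
$|w(y)|\le M(\varphi)\|e^{-\varphi}L_2^tw\|_{L^2(\Pi)}$ for all $w\in X(\Pi)$.
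Proposition \ref{conseq}, applied to $-\varphi$, shows that
\begin{equation}\label{M}
M(\varphi)\le C\br\varphi^2,\qquad\text{and}\qquad
M(k\varphi)\le C_\varphi k^{-3/4}\quad\text{if }\nabla\varphi(y)\ne0 .
\end{equation}
Apply the Hahn--Banach theorem to the functional
$e^{-\varphi}L_2^tw\mapsto a\cdot w(y)$. We obtain, for each $\varphi\in\HH$, a
function $E_\varphi\in L^2(\Pi)$ such that
\begin{equation}\label{Ephi}
\int_\Pi E_\varphi\cdot L_2^tw\,dx=a\cdot w(y)\quad\forall w\in X(\Pi),\qquad
\|e^\varphi E_\varphi\|_{L^2(\Pi)}\le M(\varphi).
\end{equation}
Thus $L_2E_\varphi=a\delta_y$. By (E2), $E_\varphi$ is locally $H^2$ in
$\overline\Pi\setminus(\overline\gamma\cup\{y\})$ and vanishes on
$\partial\Pi\setminus\overline\gamma$.

The poles cancel in $G-E_\varphi$. By (E2) this function belongs to $H^2(\Omega)$
and solves $L_2(G-E_\varphi)=0$. Its trace vanishes on
$\partial\Omega\cap\partial\Pi$, and so has compact support in $\Gt$. Let
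$u_\varphi\in H^2(\Omega)$ be the solution of $L_1u_\varphi=0$ with the same
trace. The equality of the Dirichlet-to-Neumann maps says that
\begin{equation}\label{Zphi}
Z_\varphi:=u_\varphi-(G-E_\varphi)\in X(\Omega).
\end{equation}
The following bound shows that $Z_\varphi$ changes little when the weight changes
by a bounded amount.

\begin{proposition}\label{step}
For all $\varphi,\psi\in\HH$,
\begin{equation}\label{inc}
\|e^\varphi L_1(Z_\varphi-Z_\psi)\|_{L^2(\Omega)}
\le Ce^{\br{\varphi-\psi}}\br\varphi\big(M(\varphi)+M(\psi)\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $h=E_\varphi-E_\psi$. By \eqref{Ephi} and (E2),
$h\in H^2_{loc}(\overline\Pi\setminus\overline\gamma)$, $L_2h=0$ in $\Pi$, and
$h=0$ on $\partial\Pi\setminus\overline\gamma$. Moreover
$$
\|e^\varphi h\|_{L^2(\Pi)}\le e^{\br{\varphi-\psi}}\big(M(\varphi)+M(\psi)\big).
$$
Choose a real $\chi\in C^\infty(\overline\Pi)$ equal to one on $\overline\Omega$
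and to zero near $\overline\gamma$. Testing the equation $L_2h=0$ with
$\chi^2e^{2\varphi}\overline h\in H^1_0(\Pi)$ gives Caccioppoli's inequality
$$
\|\chi e^\varphi\nabla h\|_{L^2(\Pi)}\le C\br\varphi\|e^\varphi h\|_{L^2(\Pi)} .
$$
By \eqref{Zphi}, $L_1(Z_\varphi-Z_\psi)=L_1h=(L_1-L_2)h$ in $\Omega$. Since
$L_1-L_2$ is a first order operator with bounded coefficients, \eqref{inc}
follows.
\end{proof}

\section{\bf Step 2: Passage to the limit.}

We now send the weight to infinity along rays in $\HH$.

\begin{proposition}\label{limit}
There is $V\in L^2(\Omega)\cap H^2_{loc}(\overline\Omega\setminus\{y\})$ such that
\begin{equation}\label{V}
L_1V=0\quad\text{in }\Omega\setminus\{y\},\qquad V|_{\partial\Omega}=0,\qquad
\partial_\nu V|_{\Gt}=\partial_\nu G|_{\Gt}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\varphi,\psi\in\HH$ and $t>0$, and let
$O=\{x\in\Omega;\ \varphi(x)>t,\ \psi(x)>t\}$. In this proof constants may depend
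on $\varphi$ and $\psi$. Let $\theta=(k-n)\varphi+n\psi$ with $0\le n\le k$, and
let $\theta'$ be either $\theta+\varphi$ or $\theta+\psi-\varphi$. Then
$$
\br\theta+\br{\theta'}\le Ck,\qquad\br{\theta-\theta'}\le C,\qquad
\theta\ge kt\quad\text{in }O .
$$
Apply \eqref{crude}, with $P=L_1$ and weight $\theta$, to
$Z_\theta-Z_{\theta'}\in X(\Omega)\subset X(\Pi)$. Together with \eqref{inc} and
\eqref{M}, this gives
\begin{equation}\label{tel}
\|Z_\theta-Z_{\theta'}\|_{H^2(O)}\le Ck^5e^{-kt}.
\end{equation}

First take $\psi=\varphi$, $\theta=k\varphi$ and $\theta'=(k+1)\varphi$. The right
side of \eqref{tel} is summable in $k$, so $Z_{k\varphi}$ converges in
$H^2(\Omega\cap\{\varphi>t\})$. Next, for general $\psi$, pass from $k\varphi$ to
$k\psi$ in $k$ steps equal to $\psi-\varphi$. By \eqref{tel},
$$
\|Z_{k\varphi}-Z_{k\psi}\|_{H^2(O)}\le Ck^6e^{-kt}\longrightarrow0 .
$$
Hence the limits obtained from different weights agree on overlaps. By Proposition
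\ref{weights}, the relatively open sets $\overline\Omega\cap\{\varphi>t\}$, with
$\varphi\in\HH$ and $t>0$, cover $\overline\Omega\setminus\{y\}$. The limits
therefore define one function $Z\in H^2_{loc}(\overline\Omega\setminus\{y\})$.
It inherits the conditions $Z|_{\partial\Omega}=0$ and $\partial_\nu Z|_{\Gt}=0$.

Set $V=G+Z$. By \eqref{M} and \eqref{Ephi},
$\|E_{k\varphi}\|_{L^2(\Omega\cap\{\varphi>t\})}\le Ck^2e^{-kt}$. Thus the
solutions $u_{k\varphi}=G-E_{k\varphi}+Z_{k\varphi}$ of $L_1u=0$ converge to $V$
in $L^2(\Omega\cap\{\varphi>t\})$. This proves \eqref{V}.

It remains to show that $Z$ is square integrable near $y$. If
$\nabla\varphi(y)\ne0$, then \eqref{sharp}, \eqref{inc} and the second bound in
\eqref{M} give
$$
\|Z_{k\varphi}-Z_{(k+1)\varphi}\|_{L^2(S_\varphi)}
\le Ck^{-7/4}\cdot k\cdot k^{-3/4}=Ck^{-3/2}.
$$
So $Z_{k\varphi}$ converges in $L^2(S_\varphi)$, and its limit is $Z$ because
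$\varphi>0$ in $S_\varphi$. By Proposition \ref{weights} we can choose four
weights with gradients $(\pm1,0)$, $(0,\pm1)$ at $y$. Their sectors cover a
punctured disc about $y$. Hence $Z\in L^2(\Omega)$.
\end{proof}

Square integrability leaves room only for a logarithmic pole, which leads to a
pointwise relation between solutions.

\begin{proposition}\label{local}
For every $y\in\Omega$ there is an $N\times N$ matrix $\Q(y)$ such that
\begin{equation}\label{rel}
v_2^f(y)=\Q(y)^Tv_1^f(y)\qquad\forall f\in C_0^\infty(\Gt).
\end{equation}
\end{proposition}

\begin{proof}
The distribution $L_1V$ is supported at $y$, so it equals $p(D)\delta_y$ for a
vector polynomial $p$. It belongs to $H^{-2}(\R^2)$ because $V\in L^2$. Therefore
$(1+|\xi|^2)^{-1}p(\xi)\in L^2(\R^2)$, which forces $p$ to be constant. Thus
$L_1V=b\delta_y$ with $b\in\C^N$. Applying \eqref{green} to $V$ and to $G$, we
obtain
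$$
b\cdot v_1^f(y)=\int_{\Gt}\partial_\nu V\cdot f\,d\sigma
=\int_{\Gt}\partial_\nu G\cdot f\,d\sigma=a\cdot v_2^f(y).
$$
Let $a$ run through the standard basis of $\C^N$, and take the corresponding
vectors $b$ as the columns of $\Q(y)$.
\end{proof}

\section{\bf Step 3: Completion of the proof.}

To pass from \eqref{rel} to the coefficients we need enough solutions.

\begin{proposition}\label{jets}
For every $y\in\Omega$, the map $f\mapsto(v_1^f(y),\nabla v_1^f(y))$ sends
$C_0^\infty(\Gt)$ onto $\C^{3N}$.
\end{proposition}

\begin{proof}
Suppose that a distribution $\mu$ of order at most one, supported at $y$,
annihilates every $v_1^f$. We must show that $\mu=0$. Take $W$ as in (E3), with
$L_1W=\mu$. By \eqref{green}, $\partial_\nu W|_{\Gt}=0$.

Given $\varphi\in\HH$ and $t>0$, choose a smooth $\chi$ that vanishes near $y$ and
equals one outside a small disc $D\Subset\Omega$ about $y$ on which $\varphi\le t$.
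Then $\chi W\in X(\Omega)$, and $L_1(\chi W)$ vanishes outside $D$. By \eqref{car},
$\|e^{k(\varphi-t)}\chi W\|_{L^2(\Omega)}$ is bounded as $k\to\infty$. Hence $W=0$
on $\{\varphi>t\}$. By Proposition \ref{weights}, $W=0$ almost everywhere, and so
$\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a point of $\Omega$, Proposition \ref{jets} provides $f_1,\dots,f_N$ such
that the matrix $\mathbf V_1$ is invertible near that point, where
$\mathbf V_j=(v_j^{f_1},\dots,v_j^{f_N})$. There
$\Q^T=\mathbf V_2\mathbf V_1^{-1}$ by \eqref{rel}. Hence
$\Q\in W^{2,4}_{loc}(\Omega)\subset C^1(\Omega)$.

The operator $v\mapsto L_2^t(\Q^Tv)-\Q^TL_1^tv$ is of first order, and by
\eqref{rel} it annihilates every $v_1^f$. Near any given point, $3N$ of these
functions have linearly independent first order jets, by Proposition \ref{jets}
and continuity. So the coefficients of this operator vanish almost everywhere.
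Transposing, we get $L_1(\Q u)=\Q L_2u$ for all $u\in C_0^\infty(\Omega)$. In terms
of coefficients this reads
\begin{gather}
2\partial_{\bar z}\Q=\Q A_2-A_1\Q,\qquad2\partial_z\Q=\Q B_2-B_1\Q,\label{ode}\\
\Q Q_2=Q_1\Q+\Delta\Q+2A_1\partial_z\Q+2B_1\partial_{\bar z}\Q .\label{pot}
\end{gather}

By \eqref{ode}, $|\nabla\Q|\le C|\Q|$. Any two points of $\Omega$ are joined in
$\Omega$ by a path of uniformly bounded length, so Gronwall's inequality shows
that $\Q$ is bounded. Then \eqref{ode} gives successively
$\Q\in W^{1,\infty}(\Omega)$ and $\Q\in W^{2,\infty}(\Omega)$. If
$A_j,B_j\in C^{m+\alpha}(\overline\Omega)$, the same iteration gives
$\Q\in C^{m+1+\alpha}(\overline\Omega)$.

Letting $y$ tend to $\Gt$ in \eqref{rel}, we find $f=\Q^Tf$ on $\Gt$ for every
$f\in C_0^\infty(\Gt)$. Thus $\Q|_{\Gt}=I$. Jacobi's formula and \eqref{ode} yield
$$
2\partial_{\bar z}\det\Q=\operatorname{tr}(A_2-A_1)\det\Q,\qquad
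2\partial_z\det\Q=\operatorname{tr}(B_2-B_1)\det\Q .
$$
Since $\det\Q=1$ on $\Gt$, Gronwall's inequality shows that $\det\Q$ has no zero
in $\overline\Omega$. Now \eqref{ode} and \eqref{pot} are equivalent to
\eqref{c3}.

Finally, let $f\in C_0^\infty(\Gt)$, and let $u$ solve $L_2u=0$ with
$u|_{\partial\Omega}=f$. Then $L_1(\Q u)=0$ and $\Q u|_{\partial\Omega}=f$, so
$$
\Lambda_{A_1,B_1,Q_1}f=\partial_\nu(\Q u)|_{\Gt}
=(\partial_\nu\Q)f+\Lambda_{A_2,B_2,Q_2}f .
$$
Hence $\partial_\nu\Q|_{\Gt}=0$, which completes \eqref{c2}. The full gradient of
$\Q$ therefore vanishes on $\Gt$, and restricting \eqref{ode} to $\Gt$ gives
\eqref{c1}.
\end{proof}

\end{document}
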